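# A short proof that perfect matching in bipartite graphs of logarithmic genus is in SPL

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gupta, Sharma and Tewari proved that perfect matching is in SPL for bipartite graphs of genus $O(\log n)$ given with a polygonal schema. We give a short combinatorial proof. Two spanning trees define an explicit $O(\log n)$-bit label for each edge. One exchange argument shows that some perfect matching, if any exists, shares its total label with no other, and a determinant detects this. The proof uses no drawing of the graph, no analysis of how cycles cross the schema, and no hashing. It needs only the cyclic order of the edges at each vertex.

## 1. Introduction

A function is in GapL if it is the number of accepting paths minus the number of rejecting paths of a nondeterministic logspace, polynomial-time machine. A language is in SPL if its characteristic function is in GapL.

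### Previous results

Allender, Reinhardt and Zhou [ARZ] showed that perfect matching is in SPL whenever polynomially bounded weights with a unique minimum-weight perfect matching can be computed in logspace. Such weights were found for planar bipartite graphs by Datta, Kulkarni and Roy [DKR], with other constructions in [Kor, TV]. Datta, Kulkarni, Tewari and Vinodchandran [DKTV] extended the SPL bound to constant genus. Gupta, Sharma and Tewari [GST] reached genus $O(\log n)$, assuming that a polygonal schema is given. Theirs is the only proof of that theorem that I know.

There has been related progress in 2026. Chatterjee, Ghosh, Gurjar, Raj and Thierauf placed bipartite matching in NC; see Kopparty and Saraf [KS]. Their criterion is a rank test, and to my knowledge it does not give an SPL bound. Choudhury, Gupta and Tewari [CGT] obtained an SPL bound, using hashing, for an incomparable class of embedded bipartite graphs.

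### The result

Graphs are simple, except for dual graphs. A *rotation system* specifies a cyclic order of the edges at each vertex. A *dart* is an edge with a direction. The successor of a dart entering $v$ is the dart leaving $v$ along the next edge in the order at $v$. The orbits of this permutation are the *faces*. For a connected graph with at least one edge and with face set $F$, the *genus* $\gamma$ of the rotation system is defined by Euler's formula

$$|V|-|E|+|F|=2-2\gamma .$$

An isolated vertex has genus $0$.

**Theorem.** Fix a constant $\kappa$. The following problem is in SPL: given an $n$-vertex bipartite graph with a rotation system in which every component has genus at most $\kappa\log_2 n$, decide whether the graph has a perfect matching.

This contains the main theorem of [GST]. A polygonal schema in their sense describes an embedding in a sphere with $g$ handles and includes its rotation system. It is standard that every component then has $\gamma\le g$, whether or not the embedding is cellular [MT, Chapter 3]. We ignore the rest of the schema.

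### What is new

The contribution is the proof, which also removes the need for a schema.

| Step in [GST] | Replacement here |
|---|---|
| A piecewise straight-line drawing, with area weights from Green's theorem | A telescoping sum (Lemma 1) |
| A second weight function, edge subdivisions, and a reorientation of cycles justified by the parity of non-crossing paths | A parity check and one exchange (Lemmas 2 and 3) |
| Fredman–Komlós–Szemerédi hashing over a list of primes | Nothing: one labelling suffices |

Several ideas are borrowed. Classifying matchings by a mod 2 signature is the strategy of [GST]. For planar graphs, weights from a dual spanning tree are due to Korwar [Kor]; see [AGGT]. The two trees form a tree–cotree decomposition [Epp]. The exchange is a form of taking the maximum and minimum of two height functions [Pro]. The final product formula is from [ARZ], as presented in [DKTV].

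### Tools

We use three general results, none of which concerns matchings or surfaces.

**(T1)** Undirected connectivity is in logspace [Rei]. Hence so is computing a spanning forest: keep an edge exactly when its ends are not connected by earlier edges. So is computing a bipartition, by testing connectivity through walks of even length.

**(T2)** Given $1^d$, one can construct in logspace an acyclic digraph $H_d$ with a source $s$ and sinks $t_+,t_-$ that has the following property [MV]. Each arc carries either $1$ or a variable $y_{uv}$, where $1\le u,v\le d$. Writing $y(Q)$ for the product along a path $Q$,

$$\det(y_{uv})=\sum_{Q:\,s\to t_+}y(Q)\;-\sum_{Q:\,s\to t_-}y(Q).$$

This is a polynomial identity over $\mathbb Z$, so it holds in every commutative ring.

**(T3)** GapL is closed under subtraction and under products of polynomially many values whose arguments can be listed in logspace [AO].

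## 2. A perfect matching with a unique label

Let $G$ be a connected bipartite graph with sides $L,R$, edge set $E\ne\emptyset$, and a rotation system of genus $\gamma$.

### Boundaries

For an edge $e$, let $e^+$ be the face containing its dart from $L$ to $R$, and let $e^-$ be the face containing the opposite dart. The *dual graph* $G^*$ has vertex set $F$ and edge set $E$, with $e$ joining $e^+$ and $e^-$. It is connected, because $G$ is connected and consecutive edges at a vertex share a face.

For $S\subseteq F$, put

$$\partial_S(e)=\mathbf 1_S(e^+)-\mathbf 1_S(e^-)\in\{0,\pm1\},\qquad \delta S=\{e:\partial_S(e)\neq0\}.$$

Let $e_1,\dots,e_k$ be the edges at a vertex $v$, in cyclic order. By the definition of faces, $e_i^+=e_{i+1}^-$ for all $i$ if $v\in R$, and $e_i^-=e_{i+1}^+$ for all $i$ if $v\in L$. In both cases

$$\sum_{e\ni v}\partial_S(e)=0. \tag{1}$$

Call an edge set *even* if every vertex of $G$ meets an even number of its edges. By (1), $\delta S$ is even. The symmetric difference of two even sets is even. An even subset of a tree is empty, since a forest with an edge has a leaf.

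### Two trees

Let $T$ be the edge set of a spanning tree of $G$. Then $G^*-T$ is connected. Indeed, if $S$ is the vertex set of one of its components, then $\delta S$ is an even subset of $T$. So $\delta S=\emptyset$, and hence $S=F$.

Let $D$ be the edge set of a spanning tree of $G^*-T$, and let $X=E\setminus(T\cup D)$. Then

$$|X|=|E|-(|V|-1)-(|F|-1)=2\gamma .$$

Fix a root face $r$. For each face $f$, let $P_f$ be the path in $D$ from $f$ to $r$. For each edge $e$, define the edge set

$$C_e=\{e\}\,\triangle\,P_{e^+}\,\triangle\,P_{e^-}.$$

Note that $C_e=\emptyset$ for $e\in D$.

### Labels

The *weight* $w(e)$ is the number of paths $P_f$ that traverse $e$ from $e^+$ to $e^-$, minus the number that traverse it from $e^-$ to $e^+$. Thus $|w(e)|\le |F|-1\le|E|$.

For $Z\subseteq E$, define its weight, *signature* and *label* by

$$w(Z)=\sum_{e\in Z}w(e),\qquad \sigma(Z)=\big(|Z\cap C_x|\bmod 2\big)_{x\in X},\qquad \lambda(Z)=\big(w(Z),\sigma(Z)\big).$$

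Labels lie in the abelian group $\Gamma=\mathbb Z\times\mathbb F_2^{X}$, and the label of a set is the sum of the labels of its edges.

**Lemma 1.** If $S\subseteq F\setminus\{r\}$, then $\sum_e w(e)\,\partial_S(e)=|S|$.

*Proof.* The contribution of $P_f$ to the sum telescopes to $\mathbf 1_S(f)-\mathbf 1_S(r)=\mathbf 1_S(f)$. Sum over $f$. ∎

**Lemma 2.** If $Z$ is even and $\sigma(Z)=0$, then $Z=\delta S$ for some $S\subseteq F\setminus\{r\}$.

*Proof.* Let $S=\{f:|Z\cap P_f|\text{ is odd}\}$, so that $r\notin S$. For every edge $e$,

$$|Z\cap C_e|\equiv \mathbf 1_Z(e)+\mathbf 1_S(e^+)+\mathbf 1_S(e^-)\equiv\mathbf 1_{Z\triangle\delta S}(e)\pmod 2 .$$

The left side is even for $e\in D$ because $C_e=\emptyset$, and for $e\in X$ because $\sigma(Z)=0$. So $Z\triangle\delta S$ is an even subset of $T$, and is therefore empty. ∎

**Lemma 3.** A perfect matching of minimum weight shares its label with no other perfect matching.

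*Proof.* Let $M$ be a perfect matching of minimum weight, and let $N$ be a perfect matching with $\lambda(N)=\lambda(M)$. The set $M\triangle N$ is even and has signature $0$. By Lemma 2, it equals $\delta S$ for some $S\subseteq F\setminus\{r\}$. Redistribute its edges by sign:

$$M^{\pm}=(M\cap N)\cup\{e:\partial_S(e)=\pm1\}.$$

A vertex covered by $M\cap N$ meets no edge of $\delta S$. Every other vertex meets exactly two, and by (1) they have opposite signs. So $M^+$ and $M^-$ are perfect matchings.

Their weights sum to $w(M)+w(N)$, which is twice the minimum, so both have minimum weight. By Lemma 1,

$$|S|=w(M^+)-w(M^-)=0 .$$

Hence $M\triangle N=\delta S=\emptyset$. ∎

## 3. Proof of the theorem

By (T1), we can find the components and their bipartitions in logspace. We can also trace each face and name it by its least dart. In particular, the hypotheses on the input can be checked in logspace. Reject if they fail, or if some component has sides of different sizes.

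Now let $G$ be one component, with $|L|=|R|=d\geq 1$. We continue to write $n$ for the number of vertices of the whole input.

**The edge labels are computable in logspace.** The trees $T$ and $D$ come from (T1). An edge $e$ lies on $P_f$ exactly when $e\in D$ and $f$ is disconnected from $r$ in $D-e$. In that case, $P_f$ traverses $e$ from $e^+$ to $e^-$ exactly when $e\in P_{e^+}$. These tests and a counter give $w(e)$ and $\sigma(\{e\})$.

**The signed count of matchings with a given label is in GapL.** Work in the commutative group ring $\mathbb Z[\Gamma]$. It has basis $\{z^a:a\in\Gamma\}$ and multiplication $z^az^b=z^{a+b}$. Let $A$ be the $L\times R$ matrix with $A_{uv}=z^{\lambda(uv)}$ if $uv\in E$, and $A_{uv}=0$ otherwise. The coefficient of $z^a$ in $\det A$ is

$$c_a=\sum_{\substack{M\text{ perfect matching}\\ \lambda(M)=a}}\operatorname{sgn}(M).$$

To compute $c_a$, a machine guesses a maximal path from $s$ in $H_d$, one arc at a time. It keeps a running sum in $\Gamma$, adding $\lambda(uv)$ whenever the arc carries $y_{uv}$ with $uv\in E$. Call the path *good* if it uses no variable of a non-edge, has sum $a$, and ends at $t_+$ or $t_-$.

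On a good path, the machine accepts at $t_+$ and rejects at $t_-$. On any other path, it branches into one accepting and one rejecting computation. By (T2), accepting minus rejecting computations equals $c_a$. The running sum takes $O(\log n)+2\gamma=O(\log n)$ bits, so $c_a$ is a GapL function of the input, the component and $a$.

**The characteristic function.** Every perfect matching of $G$ has its label in

$$I=\{-n^3,\dots,n^3\}\times\mathbb F_2^X,\qquad |I|\le(2n^3+1)\,n^{2\kappa}.$$

By (T3), the function

$$\chi(G)=1-\prod_{a\in I}\big(1-c_a^2\big)$$

is in GapL. If $G$ has no perfect matching, every $c_a$ is $0$, so $\chi(G)=0$. Otherwise, let $a$ be the label of a minimum-weight perfect matching. Lemma 3 gives $c_a=\pm1$, so $\chi(G)=1$.

The product of $\chi(G)$ over all components is in GapL by (T3). It is $1$ if the input has a perfect matching and $0$ otherwise. ∎

## 4. Integer isolating weights

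The proof of the theorem is complete. On the way to it, [GST] construct a list of integer weight functions, one of which is isolating. For completeness, we recover that statement too. Only here do we use hashing modulo primes, as in [FKS, GST].

**Corollary.** Suppose a bipartite graph is given with a rotation system whose components have genus at most $g$. In space $O(g+\log n)$ one can list $2^{O(g)}n^{O(1)}$ integer weight functions with $O(g+\log n)$-bit values such that, if the graph has a perfect matching, one of them makes the minimum-weight perfect matching unique.

*Proof.* Define $w$ on each component as in Section 2. By Lemma 3, the $w$-minimum perfect matchings of a component have distinct signatures, so there are at most $4^g$ of them.

Number the edges of the whole graph $e_0,\dots,e_{m-1}$, where we may assume $m\ge1$. Put $b(e_i)=2^i$ and $K=nm\,16^g$. For each of the first $K$ primes $p$, output

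$$w_p(e_i)=np\cdot w(e_i)+(2^i\bmod p).$$

These primes are $O(K\log K)$ by Chebyshev's bound, which gives the claimed size and space bounds.

Multiply the numbers $|b(M)-b(N)|$ over all pairs of distinct $w$-minimum perfect matchings $M,N$ of a common component. There are fewer than $n16^g$ factors, each a positive integer below $2^m$. The product is therefore below $2^K$, so one of our primes $p$ does not divide it.

For this $p$, the residues $2^i \bmod p$ sum to less than $np$ on any matching. So in each component, every $w_p$-minimum perfect matching is also $w$-minimum. Distinct $w$-minimum perfect matchings of a component have distinct $w_p$-weights, since $w_p\equiv b\pmod p$. The $w_p$-minimum is therefore unique in each component, and hence in the whole graph. ∎
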